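\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{thx}{Theorem}
\renewcommand{\thethx}{\Alph{thx}}
\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}}
\newcommand{\zb}{\bar z}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\parskip1ex
\title[Unique critical point of the Donaldson functional]
{A Short Proof that the Donaldson Functional in Teichm\"uller Theory has a Unique Critical Point}
\author{Claude}
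\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Huang, Lucia and Tarantello: for every closed Riemann surface of genus at least two and every cohomology class dual to a holomorphic $k$-differential, $k\ge2$, the Donaldson functional has exactly one critical point, which is smooth and is its global minimum. We obtain the minimum by the direct method, testing a minimizing sequence against a single harmonic form. For uniqueness we attach to two solutions an explicit function whose Laplacian is a sum of nonnegative terms, and integrate. The proof needs no second variation, continuity method, mountain pass or Higgs bundle theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a variational problem whose solutions describe minimal surfaces in hyperbolic three-manifolds and minimal Lagrangian surfaces in complex hyperbolic surfaces. Our aim is to prove its unique solvability by elementary means.

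Throughout, $X$ is a closed Riemann surface of genus at least two, and $g_X$ is its hyperbolic metric. Uhlenbeck (\cite{Uhl83}) studied minimal immersions of $X$ into hyperbolic three-manifolds by prescribing the holomorphic quadratic differential that determines the second fundamental form. With this datum, the Gauss equation may have no solution or several (\cite{HL12}). Gon\c{c}alves and Uhlenbeck (\cite{GU07}) proposed to prescribe a Dolbeault cohomology class instead, and Huang, Lucia and Tarantello (\cite{HLT}) extended the resulting problem to differentials of every order.

To state the problem, fix an integer $k\ge2$ and put
\[
m=k-1,\qquad E=\textstyle\bigotimes^{m}T^{1,0}_X .
\]
Let $[\beta]\in\Hcal^{0,1}(X,E)$ be a class of $E$-valued $(0,1)$-forms, with harmonic representative $\beta_0$. One seeks a real function $u$ and a section $\eta$ of $E$ such that
\begin{equation}\label{sys}
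\left\{
\begin{gathered}
\Delta u+2-2e^u-8m\|\beta_0+\db\eta\|^2e^{mu}=0,\\
\db\big(e^{mu}\ast_E(\beta_0+\db\eta)\big)=0 .
\end{gathered}
\right.
\end{equation}
These are the Euler--Lagrange equations of the \emph{Donaldson functional}
\begin{equation}\label{df}
\Dcal(u,\eta)=\int_X\Big\{\frac14|\nabla u|^2-u+e^u+4\|\beta_0+\db\eta\|^2e^{mu}\Big\}\,dA .
\end{equation}
It is finite exactly on the set
\[
\W=\Big\{(u,\eta)\in H^1(X)\times W^{1,2}(X,E):\ \int_X\|\beta_0+\db\eta\|^2e^{mu}\,dA<\infty\Big\},
\]
and it is differentiable on the Banach space $\V=H^1(X)\times W^{1,p}(X,E)\subset\W$, where $p>2$ is fixed. We prove the main theorem of \cite{HLT}.

\begin{thx}\label{main}
For every $k\ge2$ and every $[\beta]\in\Hcal^{0,1}(X,E)$, the functional $\Dcal$ has exactly one critical point $(u,\eta)$ in $\V$. This pair is smooth and is the global minimum of $\Dcal$ on $\W$, hence on $\V$. It is the only solution of \eqref{sys}, even among weak solutions in $\W$.
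\end{thx}

The theorem underlies the parametrizations in \cite{HLT} of minimal and constant mean curvature immersions ($k=2$) and of minimal Lagrangian immersions ($k=3$). It is also the starting point for the study of immersions with mean curvature one in \cite{Tar22, TT24}.

Three approaches to it are in the literature. For $k=2$, \cite{GU07} computes that the Hessian is positive at each critical point and outlines a continuity method, leaving the closedness step to the reader. For $k=2,3$, the corresponding parametrizations were obtained by Loftin and McIntosh (\cite{LM19a, LM19b}) from the Higgs bundle theory of Hitchin and Simpson (\cite{Hit87, Sim88}). The only proof we know for all $k$ is that of \cite{HLT}. It shows that the Hessian is coercive in $H^1\times W^{1,2}$, deduces through $L^p$ estimates that every critical point is a strict local minimum in $\V$, and rules out a second one by a mountain pass argument. That last step requires Ekeland's principle and a substitute for the Palais--Smale condition.

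We replace all three steps by one pointwise computation. Given two solutions $(u_1,\eta_1)$ and $(u_2,\eta_2)$, consider the function
\begin{equation}\label{sigma}
\sigma=2\cosh t+N,\qquad t=\frac m2(u_2-u_1),\qquad N=m^2e^{\frac m2(u_1+u_2)}\|\eta_2-\eta_1\|^2 .
\end{equation}
Completing three squares gives
\begin{equation}\label{key}
\Delta\sigma\ \ge\ m(e^{u_1}+e^{u_2})N+2m(e^{u_2}-e^{u_1})\sinh t .
\end{equation}
The right side is nonnegative and vanishes only where the two solutions agree, while the left side has integral zero.

The function $\sigma$ has a classical source. It is a scalar form of the quantity $\operatorname{tr}(H_1^{-1}H_2)$ used by Donaldson (\cite{Don85, Don92}) and Simpson (\cite{Sim88}) to compare Hermitian metrics on a vector bundle. Moreover, Gon\c{c}alves and Uhlenbeck remarked, without carrying it out, that for $k=2$ a proof could be modelled on the convexity theory for bundle extensions of \cite{BG95, DUW95}. Our contribution is the explicit inequality \eqref{key}, which holds for every $k$ and is checked directly from \eqref{sys}. The squares in its proof are finite counterparts of those in the Hessian computations of \cite{GU07} and \cite[\S4]{HLT}.

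For existence we keep two ideas from \cite[\S3]{HLT}: $\eta$ can be eliminated using the finite dimensionality of the space of holomorphic differentials, and regularity follows from Weyl's lemma. We shorten the argument by a duality inequality, which makes it unnecessary to estimate the sections $\eta_n$ of a minimizing sequence or to prove that they converge.

The paper is arranged as follows. In \S\ref{s:back} we fix notation and list the textbook facts we use; nothing else is assumed. In \S\ref{s:ex} we construct a smooth minimum. In \S\ref{s:un} we prove \eqref{key} and Theorem~\ref{main}. In \S\ref{s:rem} we explain the geometric meaning of $\sigma$.

\section{Background Material}\label{s:back}

\subsection{Notation}
All norms and operators are taken with respect to $g_X$.

\begin{enumerate}
\item In a holomorphic coordinate $z=x+iy$ we write $g_X=\rho|dz|^2$. Then
\[
dA=\rho\,dx\,dy,\qquad \Delta=4\rho^{-1}\partial_z\partial_{\zb},\qquad (\log\rho)_{z\zb}=\rho/2 ,
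\]
the last identity expressing that the curvature is $-1$.

\item In such a chart we identify a section $\eta$ of $E$ with its coefficient in the frame $(\partial/\partial z)^m$, and an $E$-valued $(0,1)$-form $\beta$ with its coefficient in the frame $d\zb\otimes(\partial/\partial z)^m$. Thus $\db\eta=\eta_{\zb}$, and
\[
\|\eta\|^2=\rho^m|\eta|^2,\qquad \|\beta\|^2=\rho^{m-1}|\beta|^2 .
\]

\item Up to a constant factor, $\ast_E\beta$ is the $k$-differential $\rho^m\bar\beta\,dz^k$. A form $\theta$ is \emph{harmonic} if $\db\ast_E\theta=0$, that is, if $(\rho^m\theta)_z=0$ in each chart. We write $\Hcal$ for the space of harmonic forms. The second equation of \eqref{sys} says that $e^{mu}(\beta_0+\db\eta)\in\Hcal$.
\end{enumerate}

\subsection{Standard facts}
Besides the Sobolev, Rellich and Poincar\'e theorems, we use the following.

\noindent\textbf{Hodge decomposition} (\cite[Chapter IV]{Wel08}). The space $\Hcal$ is finite dimensional, and the $E$-valued $(0,1)$-forms of class $L^2$ decompose orthogonally as
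\begin{equation}\label{hodge}
\Hcal\oplus\db\,W^{1,2}(X,E).
\end{equation}

\noindent\textbf{Elliptic regularity} (\cite{GT01, Wel08}). If a form $\theta\in L^1$ satisfies $\int_X\langle\theta,\db\xi\rangle\,dA=0$ for all smooth sections $\xi$, then $\theta$ is smooth and harmonic (Weyl's lemma). A section $\eta$ is smooth if $\db\eta$ is. For $u\in H^1(X)$, if $\Delta u\in L^2$ then $u\in W^{2,2}\subset C^{0,1/2}$, and if $\Delta u\in C^{j,1/2}$ then $u\in C^{j+2,1/2}$.

\noindent\textbf{Trudinger's inequality} (\cite[Chapter 2]{Aub98}). The integral $\int_Xe^u\,dA$ is bounded on bounded subsets of $H^1(X)$.

Applied to multiples of $u$, the last fact bounds $e^{au}$ in $L^q$ for all $a\in\R$ and $1\le q<\infty$. The inequality $|e^r-e^s|\le(e^r+e^s)|r-s|$, with H\"older's inequality and Rellich's theorem, then gives
\begin{equation}\label{MT}
u_n\rightharpoonup u\ \text{ in }H^1(X)\quad\Longrightarrow\quad e^{au_n}\to e^{au}\ \text{ in }L^q(X).
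\end{equation}
In the same way, $|e^{r+s}-e^r-se^r|\le s^2e^{r+|s|}$ shows that $u\mapsto e^{au}$ is Fr\'echet differentiable from $H^1$ to $L^q$. Since $\int_Xf\langle\beta,\beta'\rangle\,dA$ is a bounded trilinear form on $L^{p/(p-2)}\times L^p\times L^p$, it follows that $\V\subset\W$ and that $\Dcal$ is Fr\'echet differentiable on $\V$.

\section{Existence of a Minimum for the Donaldson Functional}\label{s:ex}

\subsection{Regularity of weak solutions}
Let $(u,\eta)\in\W$ and $\beta=\beta_0+\db\eta$. If $(v,\xi)$ is a smooth pair, then $v$ and $\db\xi$ are bounded. So $(u+\tau v,\eta+\tau\xi)\in\W$ for all $\tau\in\R$, and by dominated convergence the derivative of $\Dcal$ along this line at $\tau=0$ is
\begin{equation}\label{first}
\int_X\Big\{\frac12\nabla u\cdot\nabla v+\big(e^u-1+4m\|\beta\|^2e^{mu}\big)v+8\Re\langle e^{mu}\beta,\db\xi\rangle\Big\}\,dA .
\end{equation}
Replacing $\xi$ by $i\xi$ as well, we see that \eqref{first} vanishes for all smooth $(v,\xi)$ exactly when \eqref{sys} holds in the sense of distributions. We then call $(u,\eta)$ a \emph{weak solution}. In particular, minima of $\Dcal$ on $\W$ and critical points of $\Dcal$ in $\V$ are weak solutions.

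\begin{lem}\label{reg}
Every weak solution is smooth.
\end{lem}

\begin{proof}
The form $\theta=e^{mu}\beta$ is in $L^1$, so it is smooth by Weyl's lemma. The first equation becomes
\[
\Delta u=2e^u-2+8m\|\theta\|^2e^{-mu}.
\]
The right side is in $L^2$, so $u\in C^{0,1/2}$, and repeated use of the Schauder estimate shows that $u$ is smooth. Then $\db\eta=e^{-mu}\theta-\beta_0$ is smooth, and so is $\eta$.
\end{proof}

\subsection{The direct method}
For fixed $u$, solving the second equation of \eqref{sys} is a matter of linear algebra.

\begin{lem}\label{lin}
For each $u\in H^1(X)$ there are $\theta\in\Hcal$ and $\eta\in W^{1,2}(X,E)$ such that $\beta_0+\db\eta=e^{-mu}\theta$.
\end{lem}

\begin{proof}
Let $P$ be the $L^2$-orthogonal projection onto $\Hcal$. The linear map $\theta\mapsto P(e^{-mu}\theta)$ of $\Hcal$ to itself is injective, because
\[
\int_X\langle P(e^{-mu}\theta),\theta\rangle\,dA=\int_Xe^{-mu}\|\theta\|^2\,dA .
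\]
It is therefore onto. Choose $\theta$ with $P(e^{-mu}\theta)=\beta_0$ and apply \eqref{hodge}.
\end{proof}

\begin{theorem}\label{exist}
The functional $\Dcal$ attains its infimum on $\W$.
\end{theorem}

\begin{proof}
Write $\Dcal=\Acal+4\Bcal$, where
\[
\Acal(u)=\int_X\Big\{\frac14|\nabla u|^2-u+e^u\Big\}dA,\qquad
\Bcal(u,\eta)=\int_X\|\beta_0+\db\eta\|^2e^{mu}\,dA\ge0 .
\]
Let $(u_n,\eta_n)\in\W$ be a minimizing sequence, and put $\beta_n=\beta_0+\db\eta_n$. Since $e^s-s\ge|s|$, the Poincar\'e inequality bounds $u_n$ in $H^1(X)$. Passing to a subsequence, we have $u_n\rightharpoonup u$, and $\liminf\Acal(u_n)\ge\Acal(u)$ by \eqref{MT}.

Take $\theta$ and $\eta$ from Lemma~\ref{lin} for this limit $u$. Then $\Bcal(u,\eta)=\int_Xe^{-mu}\|\theta\|^2dA$ is finite, so $(u,\eta)\in\W$. As $\theta$ is orthogonal to $\db(\eta_n-\eta)$,
\[
\int_X\langle\beta_n,\theta\rangle\,dA=\int_X\langle\beta_0+\db\eta,\theta\rangle\,dA=\Bcal(u,\eta)\qquad\text{for all }n .
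\]
Integrating the pointwise inequality $e^{mu_n}\|\beta_n\|^2\ge2\Re\langle\beta_n,\theta\rangle-e^{-mu_n}\|\theta\|^2$ and using \eqref{MT}, we get
\[
\Bcal(u_n,\eta_n)\ \ge\ 2\Bcal(u,\eta)-\int_Xe^{-mu_n}\|\theta\|^2\,dA\ \longrightarrow\ \Bcal(u,\eta).
\]
Hence $\Dcal(u,\eta)\le\lim\Dcal(u_n,\eta_n)=\inf_{\W}\Dcal$.
\end{proof}

\section{A Comparison Inequality and Uniqueness of the Critical Point}\label{s:un}

\subsection{The comparison inequality}

\begin{pro}\label{comp}
Let $(u_1,\eta_1)$ and $(u_2,\eta_2)$ be smooth solutions of \eqref{sys} with the same $\beta_0$. Then the function $\sigma$ in \eqref{sigma} satisfies \eqref{key}.
\end{pro}

\begin{proof}
We work in a holomorphic chart. For $j=1,2$ put
\[
\phi_j=\frac m2(u_j+\log\rho),\qquad b_j=m(\beta_0+\db\eta_j),\qquad \kappa_j=\frac m4\rho e^{u_j}.
\]
Since $(\phi_j)_{z\zb}=\frac m8\rho(\Delta u_j+2)$ and $e^{2\phi_j}=\rho^me^{mu_j}$, the system \eqref{sys} reads
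\begin{equation}\label{loc}
(\phi_j)_{z\zb}=e^{2\phi_j}|b_j|^2+\kappa_j,\qquad (e^{2\phi_j}b_j)_z=0 .
\end{equation}
Let $h=e^{\phi_1+\phi_2}$ and $\ell=m(\eta_2-\eta_1)$. Then
\[
t=\phi_2-\phi_1,\quad N=h|\ell|^2,\quad e^{2\phi_1}=he^{-t},\quad e^{2\phi_2}=he^{t},\quad \ell_{\zb}=b_2-b_1 .
\]
Write $Df=h^{-1}(hf)_z$. The second equation of \eqref{loc} gives $Db_1=t_zb_1$ and $Db_2=-t_zb_2$, so that
\begin{equation}\label{Dl}
D(\ell_{\zb})=-t_z(b_1+b_2).
\end{equation}

We first differentiate $N$. We have $N_{\zb}=h(\ell_{\zb}\bar\ell+\ell\,\overline{D\ell})$ and $(D\ell)_{\zb}=D(\ell_{\zb})+(\log h)_{z\zb}\,\ell$. The product rule therefore gives the usual Bochner formula
\[
N_{z\zb}=h|D\ell|^2+h|\ell_{\zb}|^2+2h\Re\big(\bar\ell\,D(\ell_{\zb})\big)+(\log h)_{z\zb}\,N .
\]
Substituting \eqref{loc} and \eqref{Dl}, we find
\begin{equation}\label{one}
\begin{split}
N_{z\zb}={}&h|D\ell|^2+h|b_2-b_1|^2-2h\Re\big(t_z(b_1+b_2)\bar\ell\,\big)\\
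&+h^2\big(e^{-t}|b_1|^2+e^t|b_2|^2\big)|\ell|^2+(\kappa_1+\kappa_2)N .
\end{split}
\end{equation}
Next, by \eqref{loc} again,
\begin{equation}\label{two}
\begin{split}
(2\cosh t)_{z\zb}={}&(e^t+e^{-t})|t_z|^2+h(e^t-e^{-t})\big(e^t|b_2|^2-e^{-t}|b_1|^2\big)\\
&+2(\kappa_2-\kappa_1)\sinh t .
\end{split}
\end{equation}
In the sum of \eqref{one} and \eqref{two}, the terms involving $b_1$, $b_2$ or $t_z$ form three squares:
\begin{align*}
h|b_2-b_1|^2+h(e^t-e^{-t})\big(e^t|b_2|^2-e^{-t}|b_1|^2\big)&=h\,|e^tb_2-e^{-t}b_1|^2,\\
e^{t}|t_z|^2-2h\Re(t_zb_1\bar\ell\,)+h^2e^{-t}|b_1|^2|\ell|^2&=e^{t}\,|t_z-he^{-t}\bar b_1\ell|^2,\\
e^{-t}|t_z|^2-2h\Re(t_zb_2\bar\ell\,)+h^2e^{t}|b_2|^2|\ell|^2&=e^{-t}\,|t_z-he^{t}\bar b_2\ell|^2 .
\end{align*}
Discarding these and $h|D\ell|^2$ leaves
\[
\sigma_{z\zb}\ge(\kappa_1+\kappa_2)N+2(\kappa_2-\kappa_1)\sinh t ,
\]
which is \eqref{key} after multiplication by $4/\rho$.
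\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(u_1,\eta_1)$ and $(u_2,\eta_2)$ be weak solutions. They are smooth by Lemma~\ref{reg}, and so is $\sigma$. Integrating \eqref{key} over $X$ gives
\[
0\ \ge\ \int_X\Big\{(e^{u_1}+e^{u_2})N+2(e^{u_2}-e^{u_1})\sinh\frac{m(u_2-u_1)}2\Big\}\,dA .
\]
Both terms are nonnegative, so both vanish identically. The first gives $\eta_1=\eta_2$ and the second gives $u_1=u_2$. Thus there is at most one weak solution.

By Theorem~\ref{exist}, $\Dcal$ has a minimum $(u,\eta)$ on $\W$. It is a weak solution, hence smooth, hence in $\V$. As it minimizes the differentiable function $\Dcal$ on $\V$, it is a critical point. Every critical point in $\V$ and every classical solution of \eqref{sys} is a weak solution, and so equals $(u,\eta)$.
\end{proof}

\section{Final Remarks}\label{s:rem}

The choice of $\sigma$ comes from hyperbolic geometry. In a chart, associate to $(u_j,\eta_j)$ the map $(m\eta_j,e^{-\phi_j})$ into the upper half-space $\C\times\R_{>0}$. Then $\sigma=2\cosh d$, where $d$ is the hyperbolic distance between the two maps. A change of chart moves both points by the same rotation and dilation, which is why $\sigma$ is globally defined. Equivalently, $\sigma=\operatorname{tr}(H_1^{-1}H_2)$ for the unimodular Hermitian matrices
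\[
H_j=e^{\phi_j}\begin{pmatrix}1&m\eta_j\\ m\bar\eta_j&m^2|\eta_j|^2+e^{-2\phi_j}\end{pmatrix}.
\]
This is the link with Donaldson's comparison of metrics. The proof never needs to interpret the term $e^u$ as coming from a Higgs field. It uses only that this term is positive and strictly increasing in $u$, and so it treats all $k$ alike.

For immersions of constant mean curvature $c$ with $|c|<1$, one replaces the term $e^u$ in \eqref{df} by $\lambda e^u$, where $\lambda=1-c^2$ (see \cite[\S6]{HLT}). For any $\lambda>0$, the substitution
\[
(u,\eta,\beta_0)\mapsto(u+\log\lambda,\ \lambda^{-m/2}\eta,\ \lambda^{-m/2}\beta_0)
\]
turns the modified functional into \eqref{df}, up to an additive constant. Hence Theorem~\ref{main} covers these functionals as well.

\end{document}
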